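\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bvt}{\boldsymbol{\vartheta}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Exact maximal acceleration in DFR space-time from its commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we obtain the maximal acceleration in Doplicher-Fredenhagen-Roberts (DFR) space-time from the commutation relations of the coordinates. No phase-space line element is postulated and no expansion in the non-commutative parameter $\bth$ is made. For every static potential of K\"all\'en-Lehmann form, with total strength $\kappa$, we prove that each component of the force between two particles is an operator of norm exactly $\kappa/|\bth|$. This value is independent of the direction and of the masses of the exchanged quanta. For Newtonian gravity, the DFR quantum conditions turn it into $Mc^3/\hbar$, where $M$ is the attracting mass. Caianiello's value thus appears as a sharp bound on the attraction between equal masses. We find the exact correction for an arbitrary distribution of $\bth$. When $\bth$ is dynamical, we show that the energy bounds the mean acceleration for all times and all couplings, and we determine the acceleration along the $\theta$ directions. We also find that the algebra implies no bound that is independent of the force.
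\end{abstract}

\section{Introduction}

Non-commutative (NC) geometry builds a fundamental length into space-time by turning the coordinates into operators. Doplicher, Fredenhagen and Roberts (DFR) showed how to do this without losing Lorentz symmetry: the commutator $[x_\mu,x_\nu]=i\theta_{\mu\nu}$ is taken to be a tensor operator that commutes with the coordinates \cite{dfr}. In a later version, $\theta_{\mu\nu}$ is averaged with a weight function \cite{ccz}. In the extension due to Amorim (DFRA), it has conjugate momenta $k_{\mu\nu}$ and becomes dynamical \cite{amorim}.

A fundamental length is expected to limit acceleration. Caianiello proposed a maximal acceleration (MA) of order $mc^3/\hbar$, first from a metric on phase space \cite{caian81} and then from the uncertainty relations \cite{caian84}. Related limits have been found from a maximal temperature \cite{brandt}, in string theory \cite{frolov}, in Born-Infeld kinematics \cite{schuller} and in loop quantum gravity \cite{rovelli}. Higher order geometries with an MA are studied in \cite{torrome}. In the $\kappa$-deformed setting, an MA has been obtained from the classical dynamics \cite{rama} and, to first order in the deformation, from deformed line elements \cite{kmax}.

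For DFR space-time, Harikumar, Panja and Rajagopal \cite{hpr} obtained
\be
\mathcal{A}_{max}\leq\frac{mc^3}{\hbar}\Big(1-\frac{\lambda^2a_\theta^2\hbar^2}{2m^2c^6}\Big), \label{old}
\ee
where $m\boldsymbol{\mathcal A}=d\mathbf p/dt$, $m\mathbf a_\theta=d\mathbf k/dt$ and $\lambda$ is the NC length. This rests on a postulated causality condition in a $14$-dimensional phase space. The leading term comes from setting a free mass parameter of that line element equal to $m$, and the correction is given to lowest order. The question of whether the non-commutativity of the coordinates itself limits the acceleration is left open.

It is known that non-commutativity softens the $1/r$ potential. The Green's function on NC $\mathbb R^3$ is non-singular \cite{gn}, and so are the effective potentials obtained from Gaussian states \cite{smeared} or from averaging over $\theta$ \cite{carone}. Dimensional arguments relating the MA to the Planck scale are also familiar \cite{dimensional}. These results do not give the largest possible acceleration. A bounded potential can have an unbounded gradient, and a bound for one smearing is not a bound for all states.

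Here we calculate the norm of the force operator. For any superposition of Coulomb and Yukawa potentials of one sign, with total strength $\kappa$, and for every unit vector $\mathbf n$, we prove
\be
\|\mathbf n\cdot\mathbf F\|=\frac{\kappa}{|\bth|},\qquad \theta_l=\tfrac12\epsilon_{lij}\theta_{ij}. \label{intro1}
\ee
For a particle attracted by a mass $M$, the supremum of the mean acceleration over all states with a given distribution of $\bth$ is therefore
\be
\mathcal A_{max}=\frac{Mc^3}{\hbar}\Big\langle\frac{\ell_P^2}{|\bth|}\Big\rangle,\qquad \ell_P^2=\frac{G\hbar}{c^3}. \label{intro2}
\ee
In the model of \cite{dfr}, the last factor is at most $1$ in every Lorentz frame, and it equals $1$ for optimal localisation. So both features of Eq.(\ref{old}), the scale $mc^3/\hbar$ and a correction that lowers it, are derived for gravitating particles in an exact and sharp form. The scope is different, however. Eq.(\ref{old}) is proposed for every force, while our bound concerns instantaneous pair forces and depends on their strength. Eq.(\ref{intro1}) shows that this dependence cannot be removed on the basis of the algebra alone.

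The rest of the paper is arranged as follows. Sec. 2 recalls the algebra and defines functions of the relative position. In sec. 3, we prove Eq.(\ref{intro1}). In sec. 4, we apply it to gravitating particles and derive Eq.(\ref{intro2}). In sec. 5, we let $\bth$ be dynamical, with the dispersion relation used in \cite{hpr}. Sec. 6 contains our conclusions, and appendix A justifies the equations of motion.

\section{DFR space-time}

In this section, we recall the commutation relations and the ways in which $\bth$ is treated. We then set up the operator calculus for two particles.

The spatial part of the DFRA algebra \cite{amorim} has the non-vanishing commutators
\be
[x_i,x_j]=i\epsilon_{ijl}\theta_l,\quad [x_i,p_j]=i\hbar\delta_{ij},\quad [\theta_i,k_j]=i\hbar\delta_{ij},\quad [x_i,k_j]=\tfrac i2\epsilon_{ijl}p_l .
\ee
It is realised with canonical pairs $(\mathbf X,\mathbf p)$ and $(\bth,\mathbf k)$ by
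\be
\mathbf x=\mathbf X+\frac{1}{2\hbar}\,\bth\times\mathbf p. \label{real}
\ee
We consider three treatments of $\bth$.

(i) In the original model there is no $\mathbf k$, and $\varepsilon_i=\theta_{0i}$ and $\theta_i$ obey the Lorentz invariant quantum conditions $\boldsymbol\varepsilon^2=\bth^2$, $(\boldsymbol\varepsilon\cdot\bth)^2=\ell_P^8$ \cite{dfr}. Since $|\bth|^2=|\boldsymbol\varepsilon||\bth|\geq|\boldsymbol\varepsilon\cdot\bth|$, we have
\be
|\bth|\geq\ell_P^2\quad\text{in every Lorentz frame}. \label{qc}
\ee
Equality holds for $\boldsymbol\varepsilon=\pm\bth$, with $\bth$ in any direction. These are the values taken in optimally localised states. A static field depends only on the spatial coordinates, so $\boldsymbol\varepsilon$ does not enter its norm. In equations of motion we treat time as a parameter.

(ii) One sets $\theta_{0i}=0$ and averages $d_\theta$ components of $\bth$ with a weight proportional to $e^{-\bth^2/2\lambda^4}$, as in \cite{hpr}.

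(iii) One sets $\theta_{0i}=0$, and each particle has its own dynamical $\bth$ and $\mathbf k$.

In (i) and (ii) all particles share one $\bth$, as in \cite{bdfp}. In every case the coordinates of different particles commute, so $\bxi=\mathbf x_1-\mathbf x_2$ obeys
\be
[\xi_i,\xi_j]=2i\epsilon_{ijl}\vartheta_l,\qquad \bvt=\tfrac12(\bth_1+\bth_2),\qquad\vartheta=|\bvt| .
\ee
Fix $\bvt\neq0$, take the third axis along it, and write
\be
\bxi=\sqrt{2\vartheta}\,(Q,P,s),\qquad [Q,P]=i,\qquad [s,Q]=[s,P]=0.
\ee
After a linear canonical transformation, the states are square integrable functions of $s\in\mathbb R$ with values in the Hilbert space of the oscillator $(Q,P)$. There is also a spectator factor, which we suppress.

Functions of $\bxi$ are defined by the Weyl rule, which is the rule underlying the star product. For Schwartz states $\phi,\psi$,
\be
\langle\phi,f(\bxi)\psi\rangle=\int d^3r\,f(\mathbf r)\int\frac{d^3q}{(2\pi)^3}\,e^{-i\mathbf q\cdot\mathbf r}\langle\phi,e^{i\mathbf q\cdot\bxi}\psi\rangle. \label{weyl}
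\ee
The inner integral is a Schwartz function of $\mathbf r$, so this makes sense for $f=1/r$ and $f=\mathbf r/r^3$. By Fubini's theorem, $f(\bxi)$ acts at each $s$ as the oscillator operator
\be
\Op(g)=\int\frac{d^2q}{(2\pi)^2}\,\hat g(\mathbf q)D(\mathbf q),\qquad D(\mathbf q)=e^{i(q_1Q+q_2P)}, \label{op}
\ee
where $g(\mathbf y)=f(\sqrt{2\vartheta}(\mathbf y,s))$ and $\hat g(\mathbf q)=\int d^2y\,e^{-i\mathbf q\cdot\mathbf y}g(\mathbf y)$. If $f$ is not integrable at the origin, we take Eq.(\ref{op}) for $s\neq0$ as the definition. The norm of $f(\bxi)$ is the essential supremum over $s$ of $\|\Op(g)\|$.

We use the standard relations \cite{folland}
\be
D(\mathbf b)D(\mathbf q)D(\mathbf b)=D(\mathbf q+2\mathbf b),\qquad D(\mathbf b)^\dagger D(\mathbf q)D(\mathbf b)=e^{i(b_1q_2-b_2q_1)}D(\mathbf q), \label{D1}
\ee
\be
[P,D(\mathbf q)]=q_1D(\mathbf q),\qquad [Q,D(\mathbf q)]=-q_2D(\mathbf q),\qquad \langle l|D(\mathbf q)|l\rangle=e^{-q^2/4}L_l(q^2/2). \label{D2}
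\ee
Here $|l\rangle$ are the eigenstates of $N=a^\dagger a$, with $a=(Q+iP)/\sqrt2$, and $L_l$ are the Laguerre polynomials. The off-diagonal elements of $D(\mathbf q)$ average to zero over the direction of $\mathbf q$.

\section{Maximal acceleration in DFR space-time}

In this section, we calculate the norm of the force at a fixed $\bvt\neq0$ and read off the MA. We first solve the massless case at $s\to\pm0$. We then show that all other cases are averages of this one, and finally that the resulting bound is sharp.

We take a static potential of K\"all\'en-Lehmann form,
\be
V(r)=-\int d\sigma(\mu)\,\frac{e^{-\mu r}}{r},\qquad \kappa=\int d\sigma(\mu)=\lim_{r\to0}r|V(r)|. \label{KL}
\ee
Here $\sigma$ is a positive measure on $[0,\infty)$ such that $V(r)$ is finite for $r>0$, and $\kappa=\infty$ is allowed. The overall sign has no effect on norms. The Newton, Coulomb and Yukawa potentials are the cases in which $\sigma$ sits at one point. With $V=V(\bxi)$ and $\mathbf F=-(\nabla V)(\bxi)$, we shall prove
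\be
\boxed{\;\|\mathbf n\cdot\mathbf F\|=\frac{\kappa}{\vartheta}\quad\text{for every unit vector }\mathbf n,\;} \label{main}
\ee
together with
\be
\|V\|\leq\kappa\sqrt{\frac{\pi}{2\vartheta}},\qquad \big\|F_1^2+F_2^2+F_3^2\big\|\leq\Big(1+\frac{3\pi}{8}\Big)\frac{\kappa^2}{\vartheta^2}. \label{main2}
\ee
Both relations in Eq.(\ref{main2}) are equalities for $V=-\kappa/r$.

Let $Y_\mu=e^{-\mu\rho}/\rho$ with $\rho=\sqrt{\mathbf y^2+s^2}$. Its Fourier transform in $\mathbf y$ is $2\pi e^{-|s|\omega}/\omega$, where $\omega=\sqrt{q^2+\mu^2}$. For $s\neq0$ we define
\begin{align}
U_\mu(s)&=\Op(Y_\mu)=\frac1{2\pi}\int d^2q\,\frac{e^{-|s|\omega}}{\omega}D(\mathbf q), \label{Us}\\
\mathbf G_\mu(s)&=\Op(-\tfrac12\nabla Y_\mu)=\frac1{4\pi}\int d^2q\,e^{-|s|\omega}\Big(-\frac{i\mathbf q}{\omega},\,\sgn s\Big)D(\mathbf q). \label{Gs}
\end{align}
After absorbing a factor $\sqrt{2\vartheta}$ into $\mu$, which does not change $\kappa$, we have at each $s\neq0$
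\be
V=-\frac1{\sqrt{2\vartheta}}\int d\sigma(\mu)\,U_\mu(s),\qquad \mathbf F=-\frac1\vartheta\int d\sigma(\mu)\,\mathbf G_\mu(s). \label{VF}
\ee
These integrals converge in norm, because $\int d^2q\,e^{-|s|\omega}=2\pi(1+\mu|s|)e^{-\mu|s|}/s^2$ and $\int d^2q\,e^{-|s|\omega}/\omega=2\pi e^{-\mu|s|}/|s|$.

\medskip
\noindent\underline{\bf For $\mu=0$ and $s\to\pm0$}: The limits of Eq.(\ref{Us}) and Eq.(\ref{Gs}) are
\be
U=\frac1{2\pi}\int\frac{d^2q}{q}D(\mathbf q),\qquad \mathbf G^\pm=(T_1,T_2,\pm\Pi)=\frac1{4\pi}\int d^2q\,\Big(-\frac{i\mathbf q}{q},\pm1\Big)D(\mathbf q).
\ee
These are continuous Hermitian forms on the Schwartz space, so it is enough to bound them on finite combinations of the $|l\rangle$. The angular integration makes $U$ and $\Pi$ diagonal. The generating function of the Laguerre polynomials gives
\be
\sum_l t^l\langle l|D(\mathbf q)|l\rangle=\frac1{1-t}\exp\Big(-\frac{q^2}{4}\,\frac{1+t}{1-t}\Big).
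\ee
For $|t|<1/3$ we may integrate term by term, since $|L_l(x)|\leq L_l(-x)$ for $x\geq0$. This yields
\be
\sum_lt^l\langle l|U|l\rangle=\sqrt{\frac{\pi}{1-t^2}},\qquad \sum_lt^l\langle l|\Pi|l\rangle=\frac1{1+t}.
\ee
Thus $\Pi=(-1)^N$ is the parity operator, and
\be
U|2j\rangle=\sqrt\pi\,w_j|2j\rangle,\qquad U|2j+1\rangle=0,\qquad w_j=\frac1{4^j}\binom{2j}{j}. \label{Ueig}
\ee
In particular $\|U\|=\sqrt\pi$. From Eq.(\ref{D2}) we also get
\be
T_1=-\tfrac i2[P,U],\qquad T_2=\tfrac i2[Q,U],
\ee
so $T_1$ and $T_2$ exchange even and odd states. Up to a phase and a factor $\Pi$, they are the Weyl quantised sine and cosine of the phase-space angle. The matrix elements of those operators go back to Dubin, Hennings and Smith \cite{dhs}.

Let $f=\sum_jf_j|2j\rangle$ be even. Then $Pf$ and $Qf$ are odd, and $U$ annihilates them. Using $P^2+Q^2=2N+1$, we find
\be
\|T_1f\|^2+\|T_2f\|^2=\frac14\langle Uf,(2N+1)Uf\rangle=\sum_j c_j|f_j|^2,\qquad c_j=\frac\pi4(4j+1)w_j^2 .
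\ee
The sequence $c_j$ is increasing, because
\be
\frac{c_{j+1}}{c_j}=\frac{(4j+5)(2j+1)^2}{(4j+1)(2j+2)^2}=1+\frac1{(4j+1)(2j+2)^2}.
\ee
Wallis' formula $jw_j^2\to1/\pi$ gives $c_j\to1$. Hence $c_j<1$ for all $j$.

Write $\mathbf n=(\mathbf n_\perp,n_3)$ and $T=n_1T_1+n_2T_2$. By the Schwarz inequality, $T$ maps even states to odd states with norm at most $|\mathbf n_\perp|$. Its action on odd states is the adjoint of this map, so $\|T\|\leq|\mathbf n_\perp|$. As $T$ anticommutes with $\Pi$,
\be
(\mathbf n\cdot\mathbf G^\pm)^2=(T\pm n_3\Pi)^2=T^2+n_3^2\leq1. \label{Gbound}
\ee

On odd states we have $Uf=0$, and so
$T_1^2+T_2^2=\frac14(PU^2P+QU^2Q)=\frac14(aU^2a^\dagger+a^\dagger U^2a)$. Its eigenvalue on $|2j+1\rangle$ is
\be
\frac\pi4\big[(2j+2)w_{j+1}^2+(2j+1)w_j^2\big]=\frac\pi4(2j+1)w_j^2\,\frac{4j+3}{2j+2}.
\ee
This equals $3\pi/8$ for $j=0$. The factor $(2j+1)w_j^2$ decreases with $j$ and equals $3/4$ at $j=1$, while the last fraction is less than $2$. All the other odd eigenvalues are therefore smaller. The even ones are $c_j<1<3\pi/8$. Hence
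\be
\|\mathbf G^\pm\|_c^2=1+\frac{3\pi}{8},\qquad\text{where}\quad \|\mathbf G\|_c^2=\sup_{\|f\|=1}\sum_i\|G_if\|^2. \label{col}
\ee

\medskip
\noindent\underline{\bf For all $\mu$ and $s\neq0$}: The function $e^{-|s|q}$ is the Fourier transform of the probability density $\mathcal P_s(\mathbf b)=|s|/[2\pi(\mathbf b^2+s^2)^{3/2}]$ on the plane. The second relation in Eq.(\ref{D1}) then gives, between Schwartz states,
\be
\mathbf G_0(s)=\int d^2b\;\mathcal P_s(\mathbf b)\,D(\mathbf b)^\dagger\,\mathbf G^{\sgn s}D(\mathbf b). \label{poisson}
\ee
The same formula expresses $U_0(s)$ through $U$.

For $\mu>0$ we have $Y_\mu=e^{-\mu\rho}Y_0$ and $\nabla Y_\mu=(1+\mu\rho)e^{-\mu\rho}\nabla Y_0$. Both prefactors are Fourier transforms of probability densities on $\mathbb R^3$:
\be
e^{-\mu\rho}=\int d^3b\,\frac{\mu\,e^{i\mathbf b\cdot(\mathbf y,s)}}{\pi^2(b^2+\mu^2)^2},\qquad
(1+\mu\rho)e^{-\mu\rho}=\int d^3b\,\frac{4\mu^3\,e^{i\mathbf b\cdot(\mathbf y,s)}}{\pi^2(b^2+\mu^2)^3}.
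\ee
By the first relation in Eq.(\ref{D1}), multiplying a symbol $g$ by $e^{i\mathbf b\cdot(\mathbf y,s)}$ changes $\Op(g)$ into
$$e^{ib_3s}D(\mathbf b_\perp/2)\Op(g)D(\mathbf b_\perp/2).$$
Combining this with Eq.(\ref{poisson}), we see that $\mathbf G_\mu(s)$ is a probability average of operators $A\,\mathbf G^\pm B$ with $A$ and $B$ unitary. Likewise $U_\mu(s)$ is an average of operators $AUB$. Such averaging increases neither the operator norm nor $\|\cdot\|_c$. Therefore
\be
\|\mathbf n\cdot\mathbf G_\mu(s)\|\leq1,\qquad \|U_\mu(s)\|\leq\sqrt\pi,\qquad\|\mathbf G_\mu(s)\|_c^2\leq1+\frac{3\pi}8 .
\ee
With Eq.(\ref{VF}), this proves the upper bound in Eq.(\ref{main}) and both bounds in Eq.(\ref{main2}). As $s\to+0$, $U_0(s)$ and $\mathbf G_0(s)$ converge weakly to $U$ and $\mathbf G^+$, and a norm cannot increase in a weak limit. So Eq.(\ref{main2}) holds with equality for $V=-\kappa/r$.

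\medskip
\noindent\underline{\bf Sharpness}: We may assume $n_3\geq0$. Take $s>0$ and a planar vector $\mathbf b$ pointing along $\mathbf n_\perp$, or any $\mathbf b$ if $\mathbf n_\perp=0$. By Eq.(\ref{D1}) and Eq.(\ref{D2}), the matrix element of $\mathbf n\cdot\mathbf G_\mu(s)$ between the coherent states $D(\mathbf b/2)|0\rangle$ and $D(-\mathbf b/2)|0\rangle$ is
\be
I_\mu(s,\mathbf b)=\frac1{4\pi}\int d^2q\;e^{-s\omega}\Big(n_3-i\,\frac{\mathbf n_\perp\cdot\mathbf q}{\omega}\Big)e^{-|\mathbf q-\mathbf b|^2/4}. \label{I}
\ee
We have $|I_\mu|\leq1$ and $\operatorname{Re}I_\mu\geq0$. Pairing $\mathbf q$ with $-\mathbf q$ shows that $\operatorname{Im}I_\mu\leq0$. All the $I_\mu$ thus lie in one quadrant, and they are continuous in $s$. For any cut-off $\Lambda$ it follows that
\be
\vartheta\,\|\mathbf n\cdot\mathbf F\|\geq\Big|\int d\sigma(\mu)\,I_\mu(s,\mathbf b)\Big|\geq\Big|\int_{\mu\leq\Lambda}d\sigma(\mu)\,I_\mu(s,\mathbf b)\Big| .
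\ee
Let $s\to+0$ and then $|\mathbf b|\to\infty$. For each $\mu$, $I_\mu$ tends to $n_3-i|\mathbf n_\perp|$, which has modulus one. By dominated convergence, the right side tends to $\sigma([0,\Lambda])$. Letting $\Lambda\to\infty$ completes the proof of Eq.(\ref{main}), including the case $\kappa=\infty$.

\medskip
We define the acceleration by $m\boldsymbol{\mathcal A}=d\mathbf p/dt$, as in \cite{hpr}. It equals $\mathbf F/m$ (see subsec. 4.1), and so
\be
\mathcal A_{max}=\frac{\kappa}{m\vartheta}. \label{MA}
\ee
No measurement of a component of the acceleration can give more than this. The bound $|\langle\boldsymbol{\mathcal A}\rangle|\leq\mathcal A_{max}$ holds in every state, including entangled and mixed ones. The constant $1+3\pi/8$ in Eq.(\ref{main2}) can exceed one because the components of $\mathbf F$ do not commute.

We note that the MA is the same in all directions, although $\bvt$ singles out an axis. It is also independent of the range of the force. It cannot be found by inserting the minimal distance, $\bxi^2\geq2\vartheta$, into the classical force law, since that would give half the correct value. In the commutative limit $\vartheta\to0$ it diverges, as it must for an unsmoothed $1/r^2$ force.

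Eq.(\ref{main}) also says when there is no MA. Within the class of Eq.(\ref{KL}), the acceleration is bounded if and only if $\kappa<\infty$. For example, a potential $-r^{-1-d}$ with $d>0$ has $d\sigma=\mu^{d-1}d\mu/\Gamma(d)$, and so gives no bound. This is the form of the higher dimensional Newtonian potential of \cite{hpr} at zero separation in the $\theta$ directions. Moreover, $\kappa$ can take any value, so no bound involving only $m$ and $\bth$ follows from the algebra. Eq.(\ref{old}), read as a statement about all forces, is an additional postulate.

\section{Maximal acceleration under gravity in DFR space-time}

In this section, we turn Eq.(\ref{main}) into a bound on the motion of any number of particles with a common $\bth$. We then specialise to Newtonian gravity and obtain the dependence of the MA on the distribution of $\bth$.

\subsection{Equation of motion in DFR space-time}

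In this subsection, we fix $\bth\neq0$ and consider
\be
H=\sum_a E_a(\mathbf p_a)+\sum_{a<b}V_{ab}(\mathbf x_a-\mathbf x_b).
\ee
The kinetic energies $E_a$ are arbitrary real functions, for instance $\sqrt{m_a^2c^4+c^2\mathbf p_a^2}$. Each $V_{ab}$ has the form of Eq.(\ref{KL}), with finite strength $\kappa_{ab}$. By Eq.(\ref{main2}) the interaction is bounded, so $H$ is self-adjoint on the domain of the kinetic term. In appendix A we show that
\be
\mathbf p_1(t)-\mathbf p_1(0)=\int_0^tdt'\,\sum_{b\neq1}\mathbf F_{1b}(t') \label{heis}
\ee
in the Heisenberg picture. Hence, for all $t$,
\be
\big\|\mathbf n\cdot(\mathbf p_1(t)-\mathbf p_1(0))\big\|\leq\frac{|t|}{|\bth|}\sum_{b\neq1}\kappa_{1b}. \label{impulse}
\ee

This constant cannot be lowered. As $t\to0$, the right side of Eq.(\ref{heis}) divided by $t$ converges strongly to the total force, so it suffices to saturate the norm of that force. For two particles this is Eq.(\ref{main}). For more particles, take $\mathbf n$ along $\bth$ and put the two transverse coordinates of each particle in their oscillator ground state. Every relative oscillator is then in the state $|0\rangle$. Let the third coordinates of the other particles approach that of particle $1$ from below. Eq.(\ref{I}) with $\mathbf b=0$ shows that each $\langle\mathbf n\cdot\mathbf F_{1b}\rangle$ tends to $-\kappa_{1b}/|\bth|$.

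\subsection{Newton's potential in DFR space-time}

In this subsection, we show how the MA appears in the potential $\Phi$ of a point mass $M$.

Let $z=\xi_3$ be the separation along $\bth$. By Eq.(\ref{D2}) and Eq.(\ref{Us}), $\Phi$ is diagonal in the basis $|l\rangle$, with eigenvalues
\be
\Phi_l(z)=-GM\int_0^\infty dq\;e^{-|z|q-|\bth|q^2/2}\,L_l(|\bth|q^2).
\ee
This is the two-body form of the non-singular Green's function of \cite{gn}. For $l=0$ it behaves as $-GM/|z|$ at large $|z|$, while near the origin
\be
\Phi_0(z)=-GM\sqrt{\frac{\pi}{2|\bth|}}+\frac{GM}{|\bth|}\,|z|+O(z^2).
\ee
The singularity has become a cusp. Eq.(\ref{main}) says that no state and no direction gives an acceleration larger than the slope of this cusp.

Under the condition (\ref{qc}), Eq.(\ref{main2}) gives $2\|\Phi\|/c^2\leq\sqrt{2\pi}\,M/m_P$, where $m_P=\sqrt{\hbar c/G}$. For $M\ll m_P$, the potential is therefore weak at every separation.

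\subsection{MA in terms of the distribution of $\theta$}

For gravity, $\kappa_{1b}=Gm_1m_b$. Let $M=\sum_{b\neq1}m_b$. In a state in which $\bth$ has the probability distribution $\nu$, Eq.(\ref{main}) and $G=\ell_P^2c^3/\hbar$ give
\be
|\langle\boldsymbol{\mathcal A}\rangle|\leq\frac{Mc^3}{\hbar}\int d\nu(\bth)\,\frac{\ell_P^2}{|\bth|}. \label{nu}
\ee
For two particles this is sharp for every $\nu$ with no mass at $\bth=0$, and for every fixed direction $\mathbf n$. To see this, note that the inversion $(\mathbf X_a,\mathbf p_a)\to(-\mathbf X_a,-\mathbf p_a)$ reverses $\mathbf F$. So $\kappa/|\bth|$ is the top of the spectrum of $\mathbf n\cdot\mathbf F$. Fix $\delta>0$ and a dense sequence of unit vectors. For each $\bth$, choose the first vector in which $\langle\mathbf n\cdot\mathbf F\rangle>(1-\delta)\kappa/|\bth|$. This choice is measurable, and averaging it with $\nu$ gives a state that reaches the fraction $1-\delta$ of the bound. This proves Eq.(\ref{intro2}).

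In the original DFR model, Eq.(\ref{qc}) shows that the integral in Eq.(\ref{nu}) is at most one. It equals one exactly when $\nu$ is concentrated on $|\bth|=\ell_P^2$. Since $\bth$ can then point along any $\mathbf n$, subsec. 4.1 gives, for any number of particles,
\be
\mathcal A_{max}=\frac{Mc^3}{\hbar}.
\ee
Newton's constant has cancelled, and the value is the same whichever Lorentz frame the static field refers to. For two particles of mass $m$, it is the leading term of Eq.(\ref{old}). The coefficient $1$ reflects the normalisation of the quantum conditions in \cite{dfr}. With a length $\lambda$ in place of $\ell_P$, it becomes $\ell_P^2/\lambda^2$.

For the Gaussian weight in $d_\theta>1$ dimensions, $\langle|\bth|^{-1}\rangle=\Gamma(\frac{d_\theta-1}2)/[\sqrt2\,\Gamma(\frac{d_\theta}2)\lambda^2]$. For $d_\theta=1$ the average diverges. The resulting values are collected in table \ref{tab}.

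\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|}
\hline
Distribution of $\bth$ & $\mathcal A_{max}$\\
\hline
Any allowed by the DFR quantum conditions & $Mc^3/\hbar$\\
\hline
Gaussian, $d_\theta=3$ & $\sqrt{2/\pi}\;GM/\lambda^2$\\
\hline
Gaussian, $d_\theta=2$ & $\sqrt{\pi/2}\;GM/\lambda^2$\\
\hline
Gaussian, $d_\theta=1$ & $\infty$\\
\hline
\end{tabular}
\caption{Supremum of the mean acceleration produced by a point mass $M$.}
\label{tab}
\end{table}

The same formulas hold for other forces. Between two elementary charges, $\kappa=\alpha\hbar c$, and the maximal force in the DFR model is $\alpha c^4/G$. In this case we can also write the result covariantly. Let $u$ and $w$ be the unit four-velocities of the source and of the test charge, treated as numbers, and let $n$ be a unit vector orthogonal to $w$. Up to sign, the four-force is $\mathcal F^{\mu\nu}w_\nu$. Here $\mathcal F^{\mu\nu}=u^\mu F^\nu-u^\nu F^\mu$, and $F$ is the Coulomb force in the frame $u$. Then $n_\mu\mathcal F^{\mu\nu}w_\nu$ is the component of $F$ along $(n\cdot u)w-(w\cdot u)n$, which is orthogonal to $u$. Eq.(\ref{main}) gives
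\be
\|n_\mu\mathcal F^{\mu\nu}w_\nu\|=\frac{\kappa}{|\bth_u|}\sqrt{(u\cdot w)^2-(u\cdot n)^2},
\ee
where $\bth_u$ is $\bth$ in the frame $u$. Thus Eq.(\ref{MA}) bounds the proper acceleration along the relative velocity at all speeds. Across it, the sharp bound is larger by the Lorentz factor $|u\cdot w|$.

\section{Maximal acceleration with dynamical $\theta$}

In this section, we treat two particles with their own dynamical $\bth_a\in\mathbb R^3$. The commutative value $\bvt=0$ is now allowed, and the force is unbounded. We show that the energy nevertheless bounds the mean acceleration, and we then calculate $\mathbf a_\theta$.

With the DFRA dispersion relation used in \cite{hpr}, the Hamiltonian is
\be
H=H_0+V(\bxi),\qquad H_0=\sum_{a=1,2}\sqrt{m_a^2c^4+c^2\mathbf p_a^2+c^2\lambda^2\mathbf k_a^2}.
\ee
Here $V$ is given by Eq.(\ref{KL}) with $\kappa<\infty$, so the mediator propagates in ordinary space only. The momentum conjugate to $\bvt$ is $\mathbf K=\mathbf k_1+\mathbf k_2$, and $c\lambda|\mathbf K|\leq H_0$. Kato's inequality states that $|\mathbf r|^{-1}\leq\frac\pi2\sqrt{-\nabla^2}$ on $L^2(\mathbb R^3)$ \cite{herbst}. Applied in the variable $\bvt$, it gives
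\be
\frac1\vartheta\leq\frac{\pi}{2\hbar c\lambda}\,H_0. \label{kato}
\ee
Using Eq.(\ref{main2}) at each value of $\bth_1,\bth_2$, we get
\be
\|V\psi\|^2\leq\frac{\pi\kappa^2}2\langle\psi,\vartheta^{-1}\psi\rangle\leq\frac{\pi^2\kappa^2}{4\hbar c\lambda}\langle\psi,H_0\psi\rangle. \label{rel}
\ee
Since $\langle\psi,H_0\psi\rangle\leq\|\psi\|\|H_0\psi\|$, $V$ is $H_0$-bounded with relative bound zero. By the Kato-Rellich theorem, $H$ is self-adjoint on the domain of $H_0$ and bounded below for every $\kappa$. In commutative space, the relativistic Coulomb Hamiltonian is unbounded below at large coupling \cite{herbst}.

Take a normalised state in this domain, with conserved mean energy $E$. Define
\be
g=\frac{\kappa}{\hbar c},\qquad \epsilon=\frac{\lambda E}{\hbar c},\qquad h(t)=\frac{\lambda\langle H_0\rangle_t}{\hbar c}.
\ee
From $\langle H_0\rangle_t=E-\langle V\rangle_t$ and Eq.(\ref{rel}), we have $h\leq\epsilon+\frac\pi2g\sqrt h$. This implies $\epsilon\geq-\pi^2g^2/16$ and
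\be
\sqrt{h(t)}\leq\frac{\pi g}4+\sqrt{\frac{\pi^2g^2}{16}+\epsilon}.
\ee
Appendix A shows that $d\langle\mathbf p_1\rangle/dt=\langle\mathbf F\rangle$. Eq.(\ref{main}) and Eq.(\ref{kato}) then give, for all times,
\be
\Big|\frac{d\langle\mathbf p_1\rangle}{dt}\Big|\leq\kappa\langle\vartheta^{-1}\rangle_t\leq\frac{\pi\kappa}{2\lambda^2}\bigg(\frac{\pi g}4+\sqrt{\frac{\pi^2g^2}{16}+\epsilon}\bigg)^2. \label{dyn}
\ee
No weight function has been assumed. The uncertainty relation between $\bth$ and $\mathbf k$ keeps the system away from $\bvt=0$. For gravity with $\lambda=\ell_P$ and $g^2\ll\epsilon$, the bound on the acceleration of particle $1$ is, to leading order, $m_2c^3/\hbar$ multiplied by $\pi E/2m_Pc^2$. We do not claim that the constant in Eq.(\ref{dyn}) is optimal.

Next we find the acceleration along the $\theta$ directions. From Eq.(\ref{real}), the gradient of $\mathbf q\cdot\bxi$ with respect to $\bth_1$ is $\mathbf p_1\times\mathbf q/2\hbar$. It commutes with $\mathbf q\cdot\bxi$, because $\mathbf q\times\mathbf q=0$. Therefore
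\be
\frac i\hbar\big[e^{i\mathbf q\cdot\bxi},\mathbf k_1\big]=\frac1{2\hbar}\,\mathbf p_1\times(-i\mathbf q)\,e^{i\mathbf q\cdot\bxi}.
\ee
Inserting this in Eq.(\ref{weyl}), we obtain an identity between forms on Schwartz states,
\be
m_1\mathbf a_\theta\equiv\frac i\hbar[H,\mathbf k_1]=\frac1{2\hbar}\,\mathbf p_1\times\mathbf F. \label{ath}
\ee
For these forces, the quantity $a_\theta$ in Eq.(\ref{old}) is thus fixed by the ordinary momentum and acceleration. Its classical value vanishes in the instantaneous rest frame.

Hardy's inequality gives $\|\vartheta^{-1}\psi\|\leq2\|\,|\mathbf K|\psi\|/\hbar\leq2\|H_0\psi\|/\hbar c\lambda$, and we also have $c|\mathbf p_1|\leq H_0$. Applying the Schwarz inequality and Eq.(\ref{main2}) to Eq.(\ref{ath}), we find
\be
m_1|\langle\mathbf a_\theta\rangle|\leq\sqrt{1+\frac{3\pi}8}\;\frac{\kappa\,\langle H_0^2\rangle}{\hbar^2c^2\lambda}.
\ee

\section{Conclusion}

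In this paper, we have shown that the DFR commutation relations bound the acceleration produced by Newton, Coulomb and Yukawa forces, and by their superpositions of finite strength. Every component of the force has the norm $\kappa/|\bth|$, exactly in $\bth$. For gravity in the original DFR model this gives $\mathcal A_{max}=Mc^3/\hbar$, and any departure of $|\bth|$ from its minimal value lowers the bound by the factor $\langle\ell_P^2/|\bth|\rangle$. With dynamical $\bth$, the mean acceleration is bounded for all times in terms of the energy, and $\mathbf a_\theta$ is determined by Eq.(\ref{ath}).

These statements are exact for instantaneous pair potentials quantised by the Weyl rule, with the acceleration defined through $d\mathbf p/dt$. The states used to approach the bound are sharply localised along $\bth$. When $|\bth|$ is of order $\ell_P^2$, they contain Planckian momenta, at which retardation, pair creation and the gravity of the kinetic energy would matter in a complete theory. We have not included these effects. Whether a sharp MA survives in an interacting field theory on DFR space-time remains open.

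\appendix
\section{Equation of motion for the momentum}

In this appendix, we prove Eq.(\ref{heis}) and its counterpart for dynamical $\bth$. It is enough to write one pair interaction, since the others are added in the same way.

The unitary operator $S_{\mathbf b}=e^{i\mathbf b\cdot\mathbf p_1/\hbar}$, with $\mathbf b\in\mathbb R^3$, commutes with the kinetic energy and shifts $\bxi$ by $\mathbf b$. For $\kappa<\infty$, the function $V(r)$ and its gradient are locally integrable and bounded at infinity. Eq.(\ref{weyl}) therefore gives
\be
[V,S_{\mathbf b}]=\big(V(\bxi)-V(\bxi+\mathbf b)\big)S_{\mathbf b}=\int_0^1d\tau\;S_{\tau\mathbf b}\,(\mathbf b\cdot\mathbf F)\,S_{(1-\tau)\mathbf b}. \label{A1}
\ee
At fixed $\bvt\neq0$, both sides are bounded by sec. 3, so this is an operator identity. Duhamel's formula reads
\be
e^{iHt/\hbar}S_{\mathbf b}e^{-iHt/\hbar}-S_{\mathbf b}=\frac i\hbar\int_0^tdt'\,e^{iHt'/\hbar}[V,S_{\mathbf b}]e^{-iHt'/\hbar}. \label{A2}
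\ee
Put $\mathbf b=\beta\mathbf n$, divide by $i\beta/\hbar$ and let $\beta\to0$. By Eq.(\ref{A1}), the right side converges strongly to $\int_0^tdt'\,\mathbf n\cdot\mathbf F(t')$. By Stone's theorem, the evolution preserves the domain of $\mathbf n\cdot\mathbf p_1$, and Eq.(\ref{heis}) holds on this domain.

For dynamical $\bth$, take the expectation value of Eq.(\ref{A2}) in a state $\psi$ in the domain of $H_0$. This domain is preserved by $S_{\mathbf b}$ and by the evolution, and it is contained in the domain of $\mathbf p_1$. By Eq.(\ref{rel}), $\psi_t$ is continuous in the graph norm of $H_0$. By Eq.(\ref{kato}), $\chi_t=\vartheta^{-1/2}\psi_t$ is then continuous in norm. Since $S_{\mathbf b}$ commutes with $\bth_1$ and $\bth_2$, Eq.(\ref{A1}) gives
\be
\langle\psi_t,[V,S_{\mathbf b}]\psi_t\rangle=\int_0^1d\tau\,\big\langle S_{-\tau\mathbf b}\chi_t,\;(\vartheta\,\mathbf b\cdot\mathbf F)\,S_{(1-\tau)\mathbf b}\chi_t\big\rangle .
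\ee
The operator $\vartheta\,\mathbf n\cdot\mathbf F$ has norm $\kappa$. Dominated convergence allows the same limit $\beta\to0$, and we get
\be
\frac{d}{dt}\langle\mathbf n\cdot\mathbf p_1\rangle=\langle\chi_t,(\vartheta\,\mathbf n\cdot\mathbf F)\chi_t\rangle .
\ee
The modulus of the right side is at most $\kappa\langle\vartheta^{-1}\rangle_t$, which is the first inequality in Eq.(\ref{dyn}).

\end{document}
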